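\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\geo}{geo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Poincar\'e and log-Sobolev constants\\under the Quasi Curvature-Dimension condition}
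\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Milman showed that the $L^p$-Poincar\'e and log-Sobolev constants of the class of $\QCD(Q,K,N)$ spaces, on sets of diameter at most $D$, agree up to a factor of $Q$ with those of the class $\CD(K,N)$. We determine the $L^p$-Poincar\'e constant exactly, for all $p,Q,K,N,D$. We also determine the log-Sobolev constant exactly when $Q=1$ and when $K=0$: in both cases it equals the sharp spectral-gap bound. The case $Q=1$ confirms the conjectured form of the model space for the log-Sobolev inequality under curvature, dimension and diameter bounds. In particular, the Zhong--Yang bound $\pi^2/D^2$ holds for the log-Sobolev constant. For $K=0$ the common sharp constant is $16\arctan^2(Q^{-1/2})/D^2$, which improves the known estimates on the Heisenberg groups and other sub-Riemannian manifolds.
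\end{abstract}

\section{Introduction}

The Curvature-Dimension condition $\CD(K,N)$ of Bakry--\'Emery \cite{BE}, and of Lott--Villani \cite{LV} and Sturm \cite{St} in its synthetic form, determines a sharp lower bound on the spectral gap in terms of the diameter $D$. For $K=0$ this is the bound $\pi^2/D^2$ of Payne--Weinberger \cite{PW} and Zhong--Yang \cite{ZY}. For general $K$ it is the spectral gap of a symmetric one-dimensional model \cite{Kro,BQ}, and the same holds for the $p$-Laplacian \cite{Va,NV,Ca}. The localization method carries these results over to metric-measure spaces \cite{Kl,CMo}.

The log-Sobolev inequality has been less well understood. Bounds of order $1/D^2$ for $K=0$ are classical \cite{SC,Wa,CW}, and Calderon \cite{Ca} found the optimal dependence on $K$ and $D$ for $N=\infty$ up to numeric constants. The conjecture that the symmetric model is extremal here as well is recorded in \cite[Section 2.5]{Mi}.

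Strictly sub-Riemannian manifolds satisfy no $\CD$ condition \cite{Ju}. Building on the interpolation inequalities of \cite{BR,BKS}, Milman \cite{Mi} showed that many of them do satisfy a relaxed condition $\QCD(Q,K,N)$, which reduces to $\CD(K,N)$ when $Q=1$. His main theorem states that the relaxation costs at most a factor of $Q$ in the $L^p$-Poincar\'e and log-Sobolev constants. This leaves two quantities undetermined: the true cost of the relaxation, and the log-Sobolev constant of the $\CD$ class itself.

Our results are as follows.
\begin{itemize}
\item We find the optimal $L^p$-Poincar\'e constant under $\QCD(Q,K,N)$ for all values of the parameters. The extremal density is the symmetric $\CD(K,N)$ model, divided by $Q$ on a central interval.
\item We prove the conjecture on the optimal log-Sobolev constant under $\CD(K,N)$, for all $K\in\R$, $N\in(1,\infty)$ and $D$.
\item We find the optimal log-Sobolev constant under $\QCD(Q,0,N)$ for all $Q\geq1$. This covers all the sub-Riemannian applications listed in \cite{Mi}.
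\end{itemize}
Here is a sample. We write $\geo(\Omega)$ for the union of all minimizing geodesics with both end-points in $\Omega$.

\begin{theorem}\label{thm:intro}
Let $(X,\dd,\mm)$ be an ideal generalized H-type group of corank $k$, with its Carnot--Carath\'eodory metric and Haar measure, and set $c=16\arctan^2(2^{-k})$. For every closed $\Omega\subset X$ with $\diam(\Omega)\leq D<\infty$ and every locally Lipschitz $\phi$:
\begin{align*}
\int_\Omega\phi\,\mm=0\;\;&\Rightarrow\;\;\frac{c}{D^2}\int_\Omega\phi^2\,\mm\leq\int_{\geo(\Omega)}|\nabla\phi|^2\,\mm,\\
\int_\Omega(\phi^2-1)\,\mm=0\;\;&\Rightarrow\;\;\frac{c}{2D^2}\int_\Omega\phi^2\log(\phi^2)\,\mm\leq\int_{\geo(\Omega)}|\nabla\phi|^2\,\mm .
\end{align*}
On a convex body in $\R^n$, or a complete Riemannian manifold with non-negative Ricci curvature, the same holds with the optimal constant $c=\pi^2$.
\end{theorem}

The last assertion is new only for the log-Sobolev inequality. On the Heisenberg groups we get $c=3.439\ldots$ in both inequalities. The corresponding constants in \cite[Theorem 1.1]{Mi} are $\pi^2/4=2.467\ldots$ and $\pi^2/(4C)$, with an unspecified $C>1$.

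Section \ref{sec:results} contains the precise statements, and Section \ref{sec:prelim} reduces them to the real line. Section \ref{sec:Lp} treats the $L^p$-Poincar\'e inequality. Sections \ref{sec:CD} and \ref{sec:flat} treat the log-Sobolev inequality for $Q=1$ and for $K=0$, respectively. Section \ref{sec:conclude} describes what remains open.

\section{Statement of the results}\label{sec:results}

\subsection{The constants}

Throughout, $Q\geq1$, $K\in\R$, $N\in(1,\infty)$, $p\in(1,\infty)$ and $\kappa:=K/(N-1)$. We follow the terminology of \cite{Mi}. A Monge space $(X,\dd,\mm)$ satisfies $\QCD(Q,K,N)$ if, along every $W_2$-geodesic $(\rho_t\mm)$ joining absolutely continuous measures of bounded support, for all $t\in(0,1)$,
\[
\rho_t^{-\frac1N}(\gamma_t)\geq Q^{-\frac1N}\Big(\tau^{(1-t)}_{K,N}(\dd(\gamma_0,\gamma_1))\,\rho_0^{-\frac1N}(\gamma_0)+\tau^{(t)}_{K,N}(\dd(\gamma_0,\gamma_1))\,\rho_1^{-\frac1N}(\gamma_1)\Big)
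\]
for almost every geodesic $\gamma$ of the optimal dynamical plan. Here $\tau^{(t)}_{K,N}$ are the usual distortion coefficients. The family $\QCD_{reg}(Q,K,N)$ consists of those such spaces which also satisfy $\MCP(K',N')$ for some $K'\in\R$ and $N'\in(1,\infty)$. For $Q=1$ it is the family of Monge $\CD(K,N)$ spaces.

Let $\lambda_p(Q,K,N,D)$ and $\lambda_{LS}(Q,K,N,D)$ be the largest constants such that
\begin{align*}
\int_\Omega|\phi|^{p-2}\phi\,\mm=0\;\;&\Rightarrow\;\;\lambda_p\int_\Omega|\phi|^p\,\mm\leq\int_{\geo(\Omega)}|\nabla\phi|^p\,\mm,\\
\int_\Omega(\phi^2-1)\,\mm=0\;\;&\Rightarrow\;\;\frac{\lambda_{LS}}2\int_\Omega\phi^2\log(\phi^2)\,\mm\leq\int_{\geo(\Omega)}|\nabla\phi|^2\,\mm,
\end{align*}
for all spaces in $\QCD_{reg}(Q,K,N)$, all closed $\Omega\subset\supp\mm$ of diameter at most $D<\infty$, and all locally Lipschitz $\phi$. For $\lambda_*\in\{\lambda_p,\lambda_{LS}\}$, the main theorem of \cite{Mi} (Theorem 2.9 there) states that
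\begin{equation}\label{eq:Milman}
\tfrac1Q\,\lambda_*(1,K,N,D)\leq\lambda_*(Q,K,N,D)\leq\lambda_*(1,K,N,D).
\end{equation}
When $K>0$ the constants do not change once $D$ exceeds $\pi/\sqrt\kappa$, so in that case we always assume $D\leq\pi/\sqrt\kappa$.

For a bounded density $h$ supported on a compact interval, we write
\[
\lambda_p[h]:=\inf_\phi\frac{\int|\phi'|^ph}{\min_{c\in\R}\int|\phi-c|^ph},\qquad
\lambda_{LS}[h]:=\inf_\phi\frac{2\int\phi'^2h}{\Ent_h(\phi^2)} .
\]
The infima are over Lipschitz $\phi$ with non-zero denominator, and $\Ent_h(F):=\int F\log(F/\bar F)\,h$, where $\bar F$ is the $h$-average of $F$. Testing with $1+\eps\phi$ gives $\lambda_{LS}[h]\leq\lambda_2[h]$.

\subsection{The $L^p$-Poincar\'e inequality}

Let $c_\kappa$ solve $c''+\kappa c=0$ with $c(0)=1$, $c'(0)=0$. On $(-D/2,D/2)$ set
\[
J:=c_\kappa^{N-1},\qquad T:=-J'/J,\qquad w_b(s):=\begin{cases}1/Q&|s|<b,\\ 1&|s|\geq b.\end{cases}
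\]
We regard $J$ as zero outside this interval, and define
\[
\Lambda_p(Q,K,N,D):=\inf_{0\leq b\leq D/2}\lambda_p[Jw_b].
\]

\begin{theorem}\label{thm:Lp}
For all $p,Q,K,N,D$ as above, $\lambda_p(Q,K,N,D)=\Lambda_p(Q,K,N,D)$. Moreover,
\begin{equation}\label{eq:explicit}
\Lambda_p(Q,0,N,D)=(p-1)\Big(\frac{2\,\Pi_p(Q)}{D}\Big)^p,\qquad
\Pi_p(Q):=\int_0^\infty\frac{dt}{\max\{1+t^p,\;Q^{\frac1{p-1}}+t^p/Q\}} .
\end{equation}
In particular, $\Lambda_2(Q,0,N,D)=16\arctan^2(Q^{-1/2})/D^2$.
\end{theorem}

For $Q=1$ this is the known result mentioned in the Introduction. For $Q>1$ the maximum in \eqref{eq:explicit} is less than $Q^{1/(p-1)}+t^p$, whence $\Pi_p(Q)^p>\Pi_p(1)^p/Q$. So for $K=0$ and $Q>1$ the lower bound in \eqref{eq:Milman} is never attained.

\subsection{The log-Sobolev inequality}

\begin{theorem}\label{thm:CD}
For all $K,N,D$ as above,
\[
\lambda_{LS}(1,K,N,D)=\lambda_{LS}[J]=\lambda_2[J].
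\]
\end{theorem}

\begin{theorem}\label{thm:flat}
For all $Q,N,D$ as above,
\[
\lambda_{LS}(Q,0,N,D)=\lambda_2(Q,0,N,D)=\frac{16}{D^2}\arctan^2\frac1{\sqrt Q}.
\]
\end{theorem}

Ideal generalized H-type groups of corank $k$ belong to $\QCD_{reg}(4^k,0,N)$ for a suitable $N$ \cite[Corollary 2.5]{Mi}, so Theorem \ref{thm:intro} follows. In the same way, \eqref{eq:explicit} and Theorem \ref{thm:flat} apply to the other examples of \cite[Section 2]{Mi}, such as corank $1$ Carnot groups ($Q=4$) and the Grushin plane ($Q=8$).

Several ingredients of the proofs are borrowed. The passage to dimension one is taken entirely from \cite{Mi}. Pr\"ufer-type variables were used for the $p$-Laplacian in \cite{Va,NV}. Two-valued extremal coefficients are familiar in Sturm--Liouville theory \cite{Kre,Ba}, and we claim no novelty for the linear problem in which the weight is a bounded perturbation of a constant. The existence of a log-Sobolev extremal below the spectral gap is due to Rothaus \cite{Ro}, and its Euler--Lagrange equation has been used before to obtain non-sharp bounds \cite{Wa,CW}. For Theorem \ref{thm:CD} we apply the two-point maximum principle of Andrews--Clutterbuck \cite{AC} and Andrews--Ni \cite{AN} to the logarithm of the extremal; the point is that the non-linear term then cancels. This cancellation fails when $Q>1$, and Theorem \ref{thm:flat} needs a different argument.

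\section{Preliminaries}\label{sec:prelim}

A $\CD(K,N)$ density is a continuous $f\geq0$ on an interval, positive in its interior, such that $F=f^{1/(N-1)}$ satisfies $F''+\kappa F\leq0$ there in the sense of distributions (see \cite[Appendix A]{CMi}). We use the following combination of Theorem 6.4, Corollary 5.6 and Proposition 5.7 of \cite{Mi}.

\begin{theorem}[Milman]\label{thm:loc}
For $\lambda_*\in\{\lambda_p,\lambda_{LS}\}$ we have $\lambda_*(Q,K,N,D)=\inf_h\lambda_*[h]$. The infimum is over all densities $h$, supported on an interval of length at most $D$, such that $(\R,|\cdot|,h\,dx)$ satisfies some $\MCP(K',N')$ condition and $h\leq f\leq Qh$ for some $\CD(K,N)$ density $f$.
\end{theorem}

\begin{definition}
A triple $(I,f,w)$ is \emph{admissible} if $I$ is a compact interval with $0<|I|<D$, the function $w:I\to[1/Q,1]$ is measurable, and $f=e^{-V}$ with $V\in C^\infty(I)$ satisfying
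\begin{equation}\label{eq:two}
V'(y)-V'(x)\geq2\,T\Big(\frac{y-x}2\Big)\qquad\text{for all }x<y\text{ in }I.
\end{equation}
\end{definition}

For $K=0$, condition \eqref{eq:two} just says that $f$ is log-concave.

\begin{lemma}\label{lem:reduce}
For $\lambda_*\in\{\lambda_p,\lambda_{LS}\}$,
\[
\inf_{(I,f,w)\text{ admissible}}\lambda_*[fw]\;\leq\;\lambda_*(Q,K,N,D)\;\leq\;\inf_b\lambda_*[Jw_b].
\]
The infimum on the left is unchanged if $w$ is required to be smooth.
\end{lemma}

\begin{proof}
Suppose that $h_n\to h$ boundedly and a.e., with supports in a common compact set. Fixing a test function shows that $\limsup\lambda_*[h_n]\leq\lambda_*[h]$. This gives the last assertion.

A smooth positive density on a compact interval satisfies $\CD(K',2)$, and hence $\MCP(K',2)$, for some $K'$. We may therefore approximate $Jw_b$ by densities allowed in Theorem \ref{thm:loc}, by smoothing $w_b$ and shrinking the interval. This gives the right inequality.

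For the left inequality, write a density from Theorem \ref{thm:loc} as $h=fw$. Mollify $f^{1/(N-1)}$, which preserves its linear differential inequality, and shrink the interval. It remains to check \eqref{eq:two} for a smooth positive $\CD(K,N)$ density. In that case $\psi=V'/(N-1)$ satisfies $\psi'\geq\kappa+\psi^2$. With $c=c_\kappa(\cdot-\frac{x+y}2)$,
\[
(c^2\psi)'\geq\kappa c^2+(c\psi+c')^2-c'^2\geq-(cc')' .
\]
Integrating over $[x,y]$ gives \eqref{eq:two}.
\end{proof}

In particular $\lambda_p(Q,K,N,D)\leq\Lambda_p$ and $\lambda_{LS}(Q,K,N,D)\leq\Lambda_2$. So only lower bounds for admissible triples remain to be proved.

\section{The $L^p$-Poincar\'e inequality}\label{sec:Lp}

For $\lambda>0$ and $r\geq0$ set
\[
M_\lambda(r):=\max_{1/Q\leq\omega\leq1}\big\{(p-1)\,\omega^{-\frac1{p-1}}+\lambda\omega r^p\big\}.
\]
The expression in braces is convex in $\omega$. Hence the maximum is attained at $\omega=1/Q$ when $r$ is below a certain threshold, and at $\omega=1$ when $r$ is above it.

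\begin{lemma}\label{lem:test}
Let $0<s_\infty\leq D/2$, and let $\rho:[0,s_\infty)\to[0,\infty)$ be non-decreasing and locally Lipschitz. Assume that $\rho$ vanishes exactly at $0$, tends to $\infty$ at $s_\infty$, and satisfies
\begin{equation}\label{eq:sub}
(p-1)\rho'\leq M_\lambda(\rho)-T\rho\quad\text{a.e.}
\end{equation}
Then $\Lambda_p(Q,K,N,D)\leq\lambda$.
\end{lemma}

\begin{proof}
As $\rho$ is monotone, there is $b$ such that the maximum defining $M_\lambda(\rho(s))$ is attained at $\omega=w_b(s)$ for every $s$. Put
\[
U(s):=\exp\Big(-\int_s^{s_\infty}w_b^{-\frac1{p-1}}\rho^{-1}\Big)\in(0,1].
\]
Since $\rho(s)\leq Cs$ near $0$, we have $U(0+)=0$. By \eqref{eq:sub},
\[
(JU^p\rho^{1-p})'=JU^p\rho^{-p}\Big(p\,w_b^{-\frac1{p-1}}-T\rho-(p-1)\rho'\Big)\geq Jw_b\,\big((U')^p-\lambda U^p\big).
\]
The function $JU^p\rho^{1-p}$ is non-negative and tends to $0$ at $s_\infty$. Hence
\[
\int_0^{s_\infty}(U')^pJw_b\leq\lambda\int_0^{s_\infty}U^pJw_b .
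\]
Extend $U$ by $1$ beyond $s_\infty$, and use the odd extension of $(U-\eps)_+$ as a test function. For an odd function the minimum over $c$ is attained at $c=0$. Letting $\eps\to0$ gives $\lambda_p[Jw_b]\leq\lambda$.
\end{proof}

\begin{proposition}\label{prop:Lp}
Every admissible triple satisfies $\lambda_p[fw]\geq\Lambda_p(Q,K,N,D)$.
\end{proposition}

\begin{proof}
We may assume that $w$ is smooth. Let $\lambda=\lambda_p[fw]>0$, and let $u\in W^{1,p}(I)$ be a minimizer, which exists by compactness. Replacing $u$ by a primitive of $|u'|$ preserves the numerator and does not decrease the denominator. So we may take $u$ non-decreasing, with $\int|u|^{p-2}u\,fw=0$. With $\xi:=w^{1/(p-1)}u'$, the Euler--Lagrange equation reads
\[
(f\xi^{p-1})'=-\lambda fw|u|^{p-2}u,\qquad\xi=0\text{ on }\partial I .
\]
It follows that $\xi>0$ in the interior of $I$, and that $u$ has a unique zero $x_0$. The function $R:=u/\xi$ is $C^1$ in the interior, tends to $-\infty$ and $+\infty$ at the two end-points, and satisfies
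\begin{equation}\label{eq:riccati}
(p-1)R'=(p-1)w^{-\frac1{p-1}}+\lambda w|R|^p-V'R\leq M_\lambda(|R|)-V'R .
\end{equation}

For $r\geq0$ define
\[
x_+(r):=\min\{x\geq x_0:R(x)=r\},\quad x_-(r):=\max\{x\leq x_0:R(x)=-r\},\quad\sigma:=\frac{x_+-x_-}2 .
\]
The functions $x_+$, $-x_-$ and $\sigma$ are strictly increasing, $\sigma(0+)=0$, and $s_\infty:=\sigma(\infty)\leq|I|/2$. For a.e.\ $r$ both $x_\pm$ are differentiable, and then $\pm x_\pm'(r)=1/R'(x_\pm(r))>0$. For such $r$, the arithmetic-harmonic mean inequality, \eqref{eq:riccati} and \eqref{eq:two} give
\begin{equation}\label{eq:sigma}
\sigma'(r)\geq\frac2{R'(x_+)+R'(x_-)}\geq\frac{p-1}{M_\lambda(r)-T(\sigma(r))\,r},
\end{equation}
with positive denominators.

Consequently, the generalized inverse $\rho(s):=\inf\{r:\sigma(r)\geq s\}$ is locally Lipschitz on $[0,s_\infty)$. It vanishes only at $0$ and tends to $\infty$ at $s_\infty$. A locally Lipschitz function has zero derivative a.e.\ on the preimage of a null set. So \eqref{eq:sigma} implies \eqref{eq:sub} at a.e.\ $s$ with $\rho'(s)>0$.

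Where $\rho'(s)=0$ we need $M_\lambda(\rho(s))\geq T(s)\rho(s)$. For $K\leq0$ this is clear, since $T(s)\leq0$. For $K>0$ the function $T$ is increasing, so $M_\lambda(r)>T(\sigma(r))r\geq T(s)r$ for a.e.\ $r>\rho(s)$, and we let $r\downarrow\rho(s)$. Lemma \ref{lem:test} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
The first assertion follows from Lemma \ref{lem:reduce} and Proposition \ref{prop:Lp}. Let $K=0$, so that $T=0$. The substitution $\lambda r^p=(p-1)t^p$ gives
\[
\int_0^\infty\frac{(p-1)\,dr}{M_\lambda(r)}=\Big(\frac{p-1}\lambda\Big)^{1/p}\Pi_p(Q).
\]
Let $\lambda_0$ be the value of $\lambda$ for which this equals $D/2$. Integrating \eqref{eq:sigma} shows that $\lambda_p[fw]\geq\lambda_0$ for every admissible triple, and so $\Lambda_p\geq\lambda_0$. Applying Lemma \ref{lem:test} to the solution of $(p-1)\rho'=M_{\lambda_0}(\rho)$, $\rho(0)=0$, gives $\Lambda_p\leq\lambda_0$. This proves \eqref{eq:explicit}. For $p=2$, splitting the integral at $t=\sqrt Q$ gives $\Pi_2(Q)=2\arctan(Q^{-1/2})$.
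\end{proof}

\section{Log-Sobolev extremals and the $\CD$ case}\label{sec:CD}

\subsection{Existence of extremals}

Define
\[
G(\phi):=\phi^2\log\phi-\tfrac12(\phi^2-1)\geq0,\qquad\phi\geq0 .
\]
Then $G'=2\phi\log\phi$, and $G(\phi)\sim(\phi-1)^2$ as $\phi\to1$. If $\phi\geq0$ and $\int(\phi^2-1)h=0$, then $\frac12\Ent_h(\phi^2)=\int G(\phi)h$.

We shall minimize jointly over the test function and the perturbation $w$. To have compactness we use the standard one-dimensional homogenization of two-phase coefficients. Put
\[
r_w:=1+Q-Qw\in[1,Q].
\]
Since $wr_w-1=(1-w)(Qw-1)$, we have $r_w\geq1/w$, with equality when $w\in\{1/Q,1\}$.

\begin{lemma}\label{lem:extremal}
Let $(I_0,f,w_0)$ be admissible, with $\lambda_{LS}[fw_0]<\Lambda_2:=\Lambda_2(Q,K,N,D)$. Then there exist $\lambda\in(0,\Lambda_2)$, a compact interval $I\subset I_0$, a measurable $w:I\to[1/Q,1]$, and Lipschitz functions $\phi>0$ and $q$ on $I$, such that:
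\begin{enumerate}
\item $\phi'=r_wq$ and $(fq)'=-\lambda fw\,\phi\log\phi$ a.e.;
\item $q$ vanishes exactly at the two end-points of $I$;
\item $\int_I(\phi^2-1)fw\leq0$;
\item $w=1/Q$ a.e.\ on $\{Qq^2>\lambda G(\phi)\}$, and $w=1$ a.e.\ on $\{Qq^2<\lambda G(\phi)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\D_w(\phi):=\int_{I_0}\phi'^2f/r_w$. We first claim that for all measurable $w:I_0\to[1/Q,1]$ and all $\psi\in H^1(I_0)$,
\begin{equation}\label{eq:relaxed}
\Lambda_2\Var_{fw}(\psi)\leq\D_w(\psi),\qquad\text{where }\Var_{h}(\psi):=\min_c\int(\psi-c)^2h .
\end{equation}
Choose $w_n$ with values in $\{1/Q,1\}$ converging weak-$*$ to $w$. Let $\psi_n'=\psi'r_{w_n}/r_w$, with $\psi_n=\psi$ at the left end-point. Then $\psi_n\to\psi$ uniformly, and $\int\psi_n'^2fw_n=\int\psi'^2fr_{w_n}/r_w^2\to\D_w(\psi)$. So \eqref{eq:relaxed} follows from Proposition \ref{prop:Lp}.

Let $\lambda$ be the infimum of $2\D_w(\phi)/\Ent_{fw}(\phi^2)$ over all such $w$ and all $\phi\in H^1(I_0)$ with $|\phi|$ non-constant. Then $\lambda\leq\lambda_{LS}[fw_0]<\Lambda_2$. Take a minimizing sequence with $\phi_n\geq0$ and $\int(\phi_n^2-1)fw_n=0$, and write $\D_n=\D_{w_n}(\phi_n)$. Each $\phi_n$ takes the value $1$, so $\|\phi_n-1\|_\infty\leq C\sqrt{\D_n}$. Thus for large $n$,
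\[
\D_n\leq\Lambda_2\int\phi_n^2\log\phi_n\,fw_n\leq C\log(1+C\sqrt{\D_n}),
\]
and $\D_n$ is bounded. Passing to a subsequence, $w_n\to w$ weak-$*$, and $\phi_n\to\phi$ uniformly and weakly in $H^1$.

Suppose that $\phi\equiv1$. The normalization reads $2\int(\phi_n-1)fw_n=-\int(\phi_n-1)^2fw_n$, and so $\int G(\phi_n)fw_n=(1+o(1))\Var_{fw_n}(\phi_n)$. Then \eqref{eq:relaxed} gives $\lambda\geq\Lambda_2$, which is false. Hence $\phi$ is non-constant. The energy is weakly lower semi-continuous, because $(s,r)\mapsto s^2/r$ is convex. So $(w,\phi)$ is a minimizer, and $\lambda>0$.

Varying $\phi$ gives (1) on $I_0$, with $q=0$ on $\partial I_0$. Varying $w$ gives $\int(Qq^2-\lambda G(\phi))f\,(\tilde w-w)\geq0$ for every competitor $\tilde w$, which is (4).

If $\phi$ vanished at some point, then $q$ would vanish there too, as $\phi\geq0$. Osgood's uniqueness criterion would then force $\phi\equiv0$. So $\phi>0$. By uniqueness again, $\phi\neq1$ at every zero of $q$, so these zeros are isolated by (1). They divide $I_0$ into finitely many intervals. Since $\int_{I_0}(\phi^2-1)fw=0$, at least one of these intervals satisfies (3).
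\end{proof}

Admissibility is invariant under reflection. We therefore always assume that $q>0$ in the interior of $I$, so that $\phi$ is strictly increasing.

\subsection{Proof of Theorem \ref{thm:CD}}

Let $Q=1$, so that $\Lambda_2=\lambda_2[J]$. By Lemma \ref{lem:reduce} it suffices to show that $\lambda_{LS}[f]\geq\Lambda_2$ for every admissible $f$. Suppose not, and apply Lemma \ref{lem:extremal}. Here $w=r_w=1$, so $u:=\log\phi$ is smooth and satisfies
\begin{equation}\label{eq:u}
u''+u'^2-V'u'=-\lambda u\ \text{ on }I,\qquad u'=0\ \text{ on }\partial I,
\end{equation}
with $0<\lambda<\Lambda_2$. Let $\Phi$ be the first non-constant Neumann eigenfunction of $J$; when $K>0$ and $D=\pi/\sqrt\kappa$ this is $\sin(\sqrt\kappa\,s)$. It is odd, and we may choose its sign so that
\[
\Phi''-T\Phi'=-\Lambda_2\Phi\quad\text{and}\quad\Phi'>0\qquad\text{on }[0,D/2).
\]
Set
\[
A:=\sup_{x<y}\frac{u(y)-u(x)}{2\Phi(\frac{y-x}2)}\in(0,\infty),
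\]
and fix $B\in(0,A)$. On $\{x\leq y\}\subset I^2$, the function $u(y)-u(x)-2B\Phi(\frac{y-x}2)$ has a positive maximum, attained at some $x<y$. Put $s=(y-x)/2<D/2$. Since $\Phi'(s)>0$ and $u'=0$ on $\partial I$, both $x$ and $y$ are interior points. The first and second order conditions give
\[
u'(x)=u'(y)=B\Phi'(s),\qquad u''(y)-u''(x)\leq2B\Phi''(s).
\]
Subtract \eqref{eq:u} at $x$ from \eqref{eq:u} at $y$. The terms $u'^2$ cancel, and by \eqref{eq:two},
\[
2\lambda A\Phi(s)\geq\lambda\,(u(y)-u(x))\geq2B\,\big(T(s)\Phi'(s)-\Phi''(s)\big)=2\Lambda_2B\,\Phi(s).
\]
Letting $B\uparrow A$ gives $\lambda\geq\Lambda_2$, a contradiction. \qed

\section{The log-Sobolev inequality on $\QCD(Q,0,N)$ spaces}\label{sec:flat}

Throughout this section $K=0$ and $Q>1$, the case $Q=1$ being covered by Theorem \ref{thm:CD}. We write
\[
\tau:=Q^{-1/2},\qquad\theta_*:=\arctan\tau\in(0,\pi/4),\qquad\Lambda_2=16\,\theta_*^2/D^2 .
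\]
We assume that some admissible triple $(I_0,f,w)$, with $w$ smooth, has $\lambda_{LS}[fw]<\Lambda_2$, and derive a contradiction. By Lemma \ref{lem:reduce} this proves Theorem \ref{thm:flat}.

\subsection{Reduction to an exponential weight}

We use the following case of a theorem of Fradelizi and Gu\'edon \cite{FG}. Let $F_1,F_2$ be continuous on $I_0$, and consider the log-concave probability measures $\mu$ on $I_0$ with $\int F_1\,d\mu\geq0$. If there are any, then the maximum of $\int F_2\,d\mu$ over them is attained either at a Dirac mass, or at a measure with log-affine density on a subinterval and with $\int F_1\,d\mu=0$.

Choose $\lambda'\in(0,\Lambda_2)$ and a smooth $\phi$ such that
\[
F_1:=(1-\phi^2)w,\qquad F_2:=(\lambda'\phi^2\log|\phi|-\phi'^2)w
\]
satisfy $\int F_1f=0$ and $\int F_2f>0$. We have $F_2\leq0$ wherever $F_1\geq0$, so the maximizer is not a Dirac mass. Hence, after shrinking $I_0$, we may assume that $f=e^{-ax}$ for some $a\in\R$.

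Now apply Lemma \ref{lem:extremal}, and rescale $x$ so that $\lambda=1$. We keep the letter $a$ for the resulting exponent. The inequality $\lambda<\Lambda_2$ implies
\begin{equation}\label{eq:short}
|I|<4\theta_*<\pi .
\end{equation}
From now on $\phi,q,w$ are as in that lemma, and $u:=\log\phi$. Integrating (1) shows that $u$ has a zero $x_0$ in the interior of $I$. It is unique, as $u$ is strictly increasing.

\subsection{Structure of the extremal}

Define
\[
z:=\sgn(\phi-1)\sqrt{G(\phi)},\qquad\zeta(u):=e^{-u}\sqrt{G(e^u)},\qquad g:=\frac{dz}{d\phi}=\frac{|u|}{\zeta(u)} .
\]
By Taylor's formula,
\begin{equation}\label{eq:zeta}
\zeta(u)^2=u-\tfrac12+\tfrac12e^{-2u}=u^2\int_0^12(1-t)\,e^{-2tu}\,dt .
\end{equation}
Thus $g$ is an increasing function of $u$, equal to $1$ at $u=0$. Also, $\zeta$ is strictly monotone on each half-line, and $\zeta(s)\leq\zeta(-s)$ for $s\geq0$. Jensen's inequality in \eqref{eq:zeta} gives $g\leq\phi^{1/3}$. We record that
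\begin{equation}\label{eq:g}
g\leq1+\tfrac13(\phi-1),\qquad\sqrt{G(\phi)}\geq\phi-1\ \ (\phi\geq1),\qquad\sqrt{G(\phi)}\leq1-\phi\ \ (\phi\leq1).
\end{equation}

\begin{lemma}\label{lem:three}
There are points $b_-<x_0<b_+$ in the interior of $I$ such that $w=1/Q$ a.e.\ on $(b_-,b_+)$ and $w=1$ a.e.\ elsewhere. On each of the three resulting pieces of $I$,
\begin{equation}\label{eq:phi}
\phi''-a\phi'+\phi\log\phi=0,
\end{equation}
and $z/\phi'$ has positive derivative in the interior of each piece. At $b_\pm$, the one-sided value of $\phi'$ is $|z|/\tau$ from the inner piece and $\tau|z|$ from the outer piece.
\end{lemma}

\begin{proof}
On $I\setminus\{x_0\}$ put $y:=q/z$. By (1), $y'=ay-g\cdot(w+r_wy^2)$. By (4),
\[
w+r_wy^2=\mu(y):=\max\{1+y^2,\ Q^{-1}+Qy^2\}\quad\text{a.e.}
\]
This also holds on $\{|y|=\tau\}$, where the left side does not depend on $w$. Hence $y$ is $C^1$, and $y'=-\mu(y)\Upsilon$ with $\Upsilon:=g-ay/\mu(y)$.

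Since $g$ increases along $I$, we have $\Upsilon'\geq-C|\Upsilon|$ a.e., locally on $I\setminus\{x_0\}$. So positivity of $\Upsilon$ propagates to the right. At the left end-point $\Upsilon=g>0$, and $\Upsilon\to1$ as $x\downarrow x_0$. Therefore $y'<0$ throughout. Thus $y$ decreases from $0$ to $-\infty$ to the left of $x_0$, and from $+\infty$ to $0$ to its right.

Define $b_\pm$ by $y(b_\pm)=\pm\tau$. The assertions now follow from (1), (4) and $z/\phi'=1/(r_wy)$; at $x_0$ the derivative of $z/\phi'$ equals $1$.
\end{proof}

We write $\phi_\pm,u_\pm,\zeta_\pm,g_\pm$ for the values at $b_\pm$. The energy $E:=\phi'^2+G(\phi)$ satisfies
\begin{equation}\label{eq:E}
E'=2a\phi'^2\ \text{ on each piece},\qquad E(b_\pm)=(1+Q)\,G(\phi_\pm)\ \text{ from the inner piece}.
\end{equation}
From the outer piece $E(b_\pm)=(1+1/Q)G(\phi_\pm)$, so $wE$ is continuous on $I$.

\begin{lemma}
$a>0$.
\end{lemma}

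\begin{proof}
Suppose that $a\leq0$, so that $wE$ is non-increasing. Write $(\phi',z)=\sqrt E\,(\cos\theta,\sin\theta)$. By \eqref{eq:phi}, $\theta'=g-a\sin\theta\cos\theta$. By Lemma \ref{lem:three}, $\theta$ is increasing. Up to end-points its range is $\Theta\cup(-\Theta)$, where
\[
\Theta:=(0,\theta_*)\cup(\tfrac\pi2-\theta_*,\tfrac\pi2).
\]
For $\vartheta\in\Theta$, let $x^\pm$ be the points where $\theta=\pm\vartheta$. The values of $w$ at these two points agree, and $G(\phi)=E\sin^2\theta$. Hence $G(\phi(x^+))\leq G(\phi(x^-))$. By \eqref{eq:g} we get $\phi(x^+)+\phi(x^-)\leq2$, and then
\[
\theta'(x^+)+\theta'(x^-)=g(x^+)+g(x^-)\leq2 .
\]
It follows that
\[
|I|=\int_\Theta\Big(\frac1{\theta'(x^+)}+\frac1{\theta'(x^-)}\Big)d\vartheta\geq2|\Theta|=4\theta_*,
\]
contrary to \eqref{eq:short}.
\end{proof}

\subsection{A change of unknown}

The derivative $u'$ generally takes different values at $b_-$ and $b_+$. To compensate, we replace $\log\phi$ by $\log(\alpha\phi+\beta)$. Given $\alpha>0$ and $\beta\geq0$, set
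\[
L(u):=\alpha+\beta e^{-u},\qquad v:=\frac{\phi'}{\alpha\phi+\beta}=\frac{u'}{L},\qquad\Xi:=\frac{\zeta^2}{L^2},\qquad\E:=v^2+\Xi=\frac{E}{(\alpha\phi+\beta)^2}.
\]
Let $S(u):=\sinh(u)/u$. From \eqref{eq:zeta}, \eqref{eq:phi} and \eqref{eq:E} we obtain, on each piece,
\begin{gather}
v'=v(a-\alpha v)-\frac uL,\label{eq:v}\\
\E'=2vW,\qquad W:=av-\alpha\E=v(a-\alpha v)-\alpha\Xi,\label{eq:W}\\
\frac{d\Xi}{du}=\frac{2ue^{-u}\,(\alpha S(u)+\beta)}{L^3}.\label{eq:Xi}
\end{gather}
Primes always denote derivatives in $x$.

\begin{lemma}\label{lem:slope}
If the inner one-sided values satisfy $\E(b_+)\geq\E(b_-)$, then $\alpha v<a$ on all of $I$.
\end{lemma}

\begin{proof}
On the inner piece $2vv'=\E'-\Xi'$, so
\[
W'=(a-2\alpha v)W-\frac{a\,\Xi'}{2v}.
\]
By \eqref{eq:Xi}, $\Xi'$ has the sign of $u$. Hence $W$, multiplied by a positive integrating factor, has a strict maximum over $[b_-,b_+]$ at $x_0$. If $W(x_0)\leq0$, then $\E$ would be strictly decreasing there, contrary to the hypothesis. So $W(x_0)>0$, which means that $\alpha v(x_0)<a$.

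The function $a(\alpha\phi+\beta)-\alpha\phi'$ has derivative $\alpha\phi\log\phi$ on each piece. It jumps down at $b_-$ and up at $b_+$. It is therefore minimal at $x_0$, where we have just shown it to be positive.
\end{proof}

The next lemma is the only place where the normalization (3) of Lemma \ref{lem:extremal} is used.

\begin{lemma}\label{lem:skew}
$\zeta_+\leq\zeta_-$.
\end{lemma}

\begin{proof}
Suppose that $\zeta_+>\zeta_-$. Then $u_+>|u_-|$, by the properties of $\zeta$. Take $\alpha=1$ and $\beta=0$, so that $\E(b_\pm)=(1+Q)\zeta_\pm^2$. Lemma \ref{lem:slope} gives $u'<a$, so $f\phi$ is strictly decreasing.

Regard $H:=fw\phi$ and $j:=fq=Hu'$ as functions of $u\in[u_L,u_R]:=u(I)$, and put $s_0:=\min\{u_R,|u_L|\}$. Since $u_+>|u_-|$, we have $w(s)\leq w(-s)$, and hence $H(s)<H(-s)$, for a.e.\ $s\in(0,s_0)$. By (1), $j'=-Hu$, so
\[
\frac{d(j^2)}{du}=-2H^2u .
\]
Integrating from $0$ gives $j(s)>j(-s)$ for $0<s\leq s_0$. As $j$ vanishes at $u_L$ and $u_R$, it follows that $u_R>|u_L|$. The function $dS/du$ is odd, and positive for $u>0$. Therefore
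\[
\int_I(\phi^2-1)fw\,dx=2\int_IH\sinh u\,dx=-2\int_IS(u)\,j'\,dx=2\int_{u_L}^{u_R}\frac{dS}{du}\,j\,du>0 .
\]
This contradicts (3).
\end{proof}

We now fix $\alpha$ and $\beta$ by requiring that
\[
\alpha\phi_\pm+\beta=\sqrt{G(\phi_\pm)},\qquad\text{equivalently}\qquad L(u_\pm)=\zeta_\pm .
\]
Since $a>0$, \eqref{eq:E} gives $G(\phi_+)>G(\phi_-)$, so $\alpha>0$. Lemma \ref{lem:skew} gives $\beta\geq0$. On the inner piece we have
\[
v(b_\pm)=1/\tau,\qquad\Xi(b_\pm)=1,\qquad\E(b_+)=\E(b_-).
\]
In particular, Lemma \ref{lem:slope} applies. The following estimate controls the error caused by the change of unknown.

\begin{proposition}\label{prop:key}
Regarding $v$ as a function of $u$ on the inner piece,
\[
\mathcal I:=\int_{u_-}^{u_+}\frac{ue^{-u}}{L^2}\,v\,du\leq\frac\tau3\,\big(e^{-u_-}-e^{-u_+}\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Xi}, for each $t\in(0,1)$ the equation $\Xi=t$ has exactly two solutions $u^-<0<u^+$, and both lie in $(u_-,u_+)$. Superscripts $\pm$ denote evaluation at these points. Put
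\[
\Psi(u):=\frac{L(u)}{2(\alpha S(u)+\beta)},\qquad\text{so that}\qquad\frac{ue^{-u}}{L^2}\,du=\Psi\,d\Xi .
\]
Then $\mathcal I=\int_0^1(\Psi^+v^+-\Psi^-v^-)\,dt$.

\smallskip
\emph{Step 1: $\Psi^+\leq\min\{\frac12,\Psi^-\}$.} The bound by $\frac12$ holds since $L^+\leq\alpha+\beta$ and $S\geq1$. If $u^+\geq|u^-|$, then $L^+\leq L^-$ and $S^+\geq S^-$, so $\Psi^+\leq\Psi^-$. If $u^+<|u^-|$, the same conclusion follows from
\[
\frac{L^-}{L^+}=\frac{\zeta(u^-)}{\zeta(u^+)}\geq\frac{\zeta(u^-)}{\zeta(-u^+)}\geq e^{|u^-|-u^+}\geq\frac{S^-}{S^+}\geq\frac{\alpha S^-+\beta}{\alpha S^++\beta}.
\]
Here we used that $e^u\zeta(u)=\sqrt{G(e^u)}$ is decreasing for $u<0$, and that $\log S$ is $1$-Lipschitz.

\smallskip
\emph{Step 2: comparison of $v^+$ and $v^-$.} By \eqref{eq:v} and Lemma \ref{lem:slope}, $v$ increases on $[b_-,x_0]$, so $v^-\geq1/\tau$. By \eqref{eq:W}, Lemma \ref{lem:slope} and $\alpha\leq L$,
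\[
\frac{d\E}{du}=\frac{2W}L\geq-2\,\Xi .
\]
As $\E$ takes equal values at $u_\pm$, it follows that
\[
(v^+)^2-(v^-)^2=\E^+-\E^-=-\int_{\{\Xi>t\}}\frac{d\E}{du}\,du\leq2\int_{\{\Xi>t\}}\Xi\,du,
\]
where the integrals are taken within $[u_-,u_+]$. If $v^+>v^-$, then $v^++v^-\geq2/\tau$. So in all cases $v^+-v^-\leq\tau\int_{\{\Xi>t\}}\Xi\,du$. By Step 1 and Fubini's theorem,
\begin{equation}\label{eq:fubini}
\mathcal I\leq\int_0^1\Psi^+(v^+-v^-)\,dt\leq\tau\int_{u_-}^{u_+}\Xi\,P(\Xi)\,du,\qquad P(t):=\int_0^t\Psi^+ .
\end{equation}

\smallskip
\emph{Step 3: the range $u>0$.} Put $\delta_+:=1-e^{-u_+}$. On $[0,u_+]$ we have $L\geq\zeta_+$. So $\Xi\leq\zeta^2/\zeta_+^2$, and
\[
P(\Xi(u))=\int_0^u\frac{se^{-s}}{L(s)^2}\,ds\leq\frac{1-(1+u)e^{-u}}{\zeta_+^2}\leq\frac{(1-e^{-u})^2}{\zeta_+^2}\leq\frac{\delta_+}{\zeta_+^2}\,\frac{d(\zeta^2)}{du}.
\]
The last step uses $d(\zeta^2)/du=1-e^{-2u}$. Hence $\int_0^{u_+}\Xi\,P(\Xi)\,du\leq\delta_+/2$.

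\smallskip
\emph{Step 4: the range $u<0$.} Put $\delta_-:=e^{-u_-}-1$, and $\Gamma(m):=G(e^{-m})$ for $m\geq0$. We have $d\Gamma/dm=2me^{-2m}$, and $\Gamma\leq(1-e^{-m})^2$ by \eqref{eq:g}. Therefore
\[
\frac d{dm}\big((e^m-1)\Gamma^2\big)\geq\Big(e^m+\frac{4m}{e^m-1}\Big)\Gamma^2\geq(e^m+4e^{-m})\,\Gamma^2\geq4\Gamma^2 .
\]
On $[u_-,0]$ we have $\Xi\leq G(\phi)/G(\phi_-)$, since $\alpha>0$. Also $P(\Xi)\leq\Xi/2$ by Step 1. Hence
\[
\int_{u_-}^0\Xi\,P(\Xi)\,du\leq\frac1{2\,\Gamma(|u_-|)^2}\int_0^{|u_-|}\Gamma^2\,dm\leq\frac{\delta_-}8 .
\]

Finally, \eqref{eq:g} and Lemma \ref{lem:skew} give $\delta_+\leq\zeta_+\leq\zeta_-\leq\delta_-$. So \eqref{eq:fubini} yields
\[
\mathcal I\leq\tau\Big(\frac{\delta_+}2+\frac{\delta_-}8\Big)\leq\frac\tau3(\delta_++\delta_-),
\]
which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}

Let $2l_0$ be the length of the inner piece, and let $l_-,l_+$ be the lengths of the outer ones. Put $l:=(l_-+l_+)/2$, so that $l_0+l=|I|/2<\pi/2$. On an interval of length less than $\pi$, the functional $\int(\psi'^2-\psi^2)$ with prescribed boundary values is minimized by the solution of $\psi''+\psi=0$. We apply this on each piece, and compare the results with
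\[
A:=\frac{g_++g_-}\tau-\frac\tau3(\zeta_--\zeta_+).
\]

On the inner piece, multiply \eqref{eq:v} by $v'$ and integrate. The term $v(a-\alpha v)v'$ integrates to zero, since $v(b_+)=v(b_-)$. We have $u/L=\pm g_\pm$ at $b_\pm$, and
\[
\Big(\frac uL\Big)'=v+\beta\,\frac{ue^{-u}}{L^2}\,u' .
\]
Integration by parts therefore gives
\[
-\frac{2\tan l_0}{\tau^2}\leq\int_{b_-}^{b_+}(v'^2-v^2)\,dx=-\frac{g_++g_-}\tau+\beta\,\mathcal I\leq-A .
\]
The last step uses Proposition \ref{prop:key} and $\beta(e^{-u_-}-e^{-u_+})=\zeta_--\zeta_+$.

On the outer pieces we use $\eta:=u'$. It satisfies $\eta'=a\eta-\eta^2-u$, vanishes on $\partial I$, and equals $\tau\zeta_\pm$ at $b_\pm$. Thus
\[
\eta'^2-\eta^2=\big(\tfrac a2\eta^2-\tfrac13\eta^3-u\eta\big)' .
\]
The integral of the left side over the piece of length $l_\pm$ is at least $(\tau\zeta_\pm)^2\cot l_\pm$. Dividing by $(\tau\zeta_\pm)^2$, we get
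\[
\cot l_+\leq\frac{g_+}\tau-\frac a2+\frac{\tau\zeta_+}3,\qquad\cot l_-\leq\frac{g_-}\tau+\frac a2-\frac{\tau\zeta_-}3 .
\]
Since $\sin l_+\sin l_-\leq\sin^2l$, adding these gives
\[
2\cot l\leq\frac{\sin2l}{\sin l_+\sin l_-}=\cot l_++\cot l_-\leq A .
\]

Combining the inner and outer bounds,
\[
\tau^2\leq\tan l_0\,\tan l=\frac{\cos(l_0-l)-\cos(l_0+l)}{\cos(l_0-l)+\cos(l_0+l)}\leq\frac{1-\cos(l_0+l)}{1+\cos(l_0+l)}=\tan^2\frac{|I|}4 .
\]
Hence $|I|\geq4\theta_*$. This contradicts \eqref{eq:short} and completes the proof. \qed

\section{Concluding Remarks}\label{sec:conclude}

\subsection{The remaining case}

It is natural to expect that $\lambda_{LS}(Q,K,N,D)=\Lambda_2(Q,K,N,D)$ for all values of the parameters. We have not proved this when both $Q>1$ and $K\neq0$, because Section \ref{sec:flat} relies on the drift $V'$ being constant. In that range our results determine the constant up to a factor of $4$:
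\[
\tfrac14\,\Lambda_2(Q,K,N,D)\leq\tfrac1Q\,\lambda_2[J]\leq\lambda_{LS}(Q,K,N,D)\leq\Lambda_2(Q,K,N,D).
\]
The middle inequality follows from \eqref{eq:Milman} and Theorem \ref{thm:CD}, and the last one from Lemma \ref{lem:reduce}. For the first, let
\[
\delta:=\sup_{0<b<D/2}\int_0^bJ^{-1}\int_b^{D/2}J .
\]
Testing $\lambda_2[Jw_b]$ with the odd extension of $s\mapsto\int_0^{\min(s,b)}J^{-1}$ gives $\Lambda_2(Q,K,N,D)\leq1/(Q\delta)$. Muckenhoupt's inequality \cite{Mu} states that $\int_0^{D/2}\psi^2J\leq4\delta\int_0^{D/2}\psi'^2J$ whenever $\psi(0)=0$. Applied to the odd eigenfunction $\Phi$, it gives $\lambda_2[J]\geq1/(4\delta)$.

\subsection{Individual sub-Riemannian spaces}

Our constants are optimal for the class $\QCD_{reg}(Q,K,N)$. We do not claim that they are optimal on any particular strictly sub-Riemannian manifold. Theorems \ref{thm:Lp} and \ref{thm:flat} show that a further improvement of Theorem \ref{thm:intro} on the Heisenberg groups must use more than the condition $\QCD(4,0,N)$.

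\end{document}
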